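\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\eps{\varepsilon}
\newcommand\cT{\mathcal T}
\newcommand\cG{\mathcal G}
\newcommand\cC{\mathcal C}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}

\begin{document}
\title{Simply generated trees with arbitrary scaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80, 60J80, 60F05, 11B13}
\keywords{Simply generated trees, scaling limit, inhomogeneous continuum random tree, condensation.}

\begin{abstract}
We determine which random trees occur as scaling limits of simply generated
trees when a set of sizes of density zero may be discarded. They are exactly
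the mixtures of inhomogeneous continuum random trees. Each of them is the limit,
for distances between random vertices, of a critical Galton--Watson tree
conditioned on its size, whose offspring distribution lies in the Cauchy domain
of attraction. The same holds for every subcritical mean and, with logarithmic
density, for superexponential branching weights. In all three cases the
condensate can also be made to split among the vertices according to any
prescribed random partition.
\end{abstract}

\maketitle

\section{Introduction}

A simply generated tree is a random plane tree in which each vertex carries a
weight that depends on its degree. The basic problem is to describe what a large
tree of this kind can look like.

Near the root the answer is complete, and there are few possibilities. Critical
weights give a tree with one infinite path, and subcritical weights give one
vertex of infinite degree \cite{JS}. Janson, Jonsson and Stef\'ansson \cite{JJS}
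showed that superexponential weights give an infinite star. Janson \cite{J} then
proved that these three pictures cover all weight sequences.

The global picture has been described under regularity assumptions, and there it
is just as rigid. A critical offspring distribution in a stable domain of
attraction of index in $(1,2]$ leads to the Brownian or a stable tree
\cite{A,Du}. One dominant vertex, the condensate, appears for regularly varying
subcritical weights \cite{JS,K,KV}, for regularly varying critical weights in the
Cauchy domain \cite{KR}, and for powers of factorials \cite{JJS}. Irregular
weights can behave differently along special sequences of sizes; see
\cite[Example 19.37]{J} and \cite{ADK}. Kortchemski and Richier \cite{KR} raise
the question of describing the global structure outside the stable class.

Here we find all possible scaling limits. A simply generated tree is uniform
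given its degrees, so by a theorem of Blanc-Renaudie \cite{BR} every limit is a
mixture of the inhomogeneous continuum random trees of \cite{AP,CP}. Our main
result is that there is no further restriction, even if convergence is required
for almost all sizes. Every such mixture is the limit of one fixed critical
Galton--Watson tree along a set of sizes of density one. The tail of the
offspring distribution can be taken asymptotically the same for all these
limits. Thus a single domain of attraction for sums contains every possible
universality class of trees.

The closest earlier results of this type are Doeblin's universal laws \cite{Do}
and their analogue for unconditioned Galton--Watson processes, due to Iyer, Leger
and Pego \cite{ILP}. They concern subsequences, and their limits are infinitely
divisible laws and continuous-state branching processes. Our mechanism is
different, and comes from the conditioning. The large degrees must add up to a
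nearly deterministic number. We arrange that for most such numbers the only
likely representations use a prescribed collection of degrees. The
construction combines two classical devices, the splitting of digits among
summands \cite{dB} and cover-free families of sets \cite{EFF}.

Section 2 states the results and Section 3 proves them.

\section{Definitions and summary of results}

Let $(w_d)_{d\ge0}$ be nonnegative weights with $w_0>0$ and $w_d>0$ for some
$d\ge2$. Let $T_N$ be the random rooted plane tree with $N$ vertices whose
probability is proportional to $\prod_v w_{d(v)}$, where $d(v)$ is the outdegree
of $v$. (In \cite{JJS} our $w_d$ is called $w_{d+1}$.) We only consider $N$ for
which some tree has positive weight. If $(w_d)$ is the law of a random variable
$\xi$, then $T_N$ is a Galton--Watson tree conditioned on its size. We write
$\Delta=(\Delta_1,\Delta_2,\dots)$ for the outdegrees of $T_N$ in decreasing
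order, followed by zeros.

Let $\Theta$ be the set of sequences $\theta_1\ge\theta_2\ge\dots\ge0$ with
$\sum_{i\ge1}\theta_i^2\le1$. It is compact in the product topology. Put
$\theta_0^2=1-\sum_{i\ge1}\theta_i^2$. The \emph{inhomogeneous continuum random
tree} $\cT_\theta$ is built as follows. Take independent exponential variables
$X_i$ of rates $\theta_i$. Given these, take a Poisson process $(C_j,H_j)_{j\ge1}$
on $\{(x,y):0\le y\le x\}$ with intensity
\[
 dx\otimes\Bigl(\theta_0^2\,dy+\sum_{i\ge1}\theta_i\delta_{X_i}(dy)\Bigr),
\]
numbered so that $C_1<C_2<\cdots$. Start with the segment $[0,C_1]$, and for each
$j$ attach the segment $(C_j,C_{j+1}]$ at the point $H_j$. The points $C_j$ are
the sampled points of the tree.

For a probability measure $\Pi$ on $[0,\infty)\times\Theta$, let $\cT_\Pi$ be
$\cT_\theta$ with distances multiplied by $c$, where $(c,\theta)$ has law $\Pi$.
We write
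\begin{equation}\label{conv}
 a_N^{-1}T_N\dto\cT_\Pi
\end{equation}
if, for every $n$, the matrix of distances between $n$ independent uniform
vertices of $T_N$, divided by $a_N$, converges in law to the matrix of distances
between $C_1,\dots,C_n$ in $\cT_\Pi$; compare \cite{J2}. If almost surely
$\theta_0>0$ or $\sum_i\theta_i=\infty$, then $\cT_\Pi$ carries a natural mass
measure and \eqref{conv} is Gromov--Prokhorov convergence \cite{BR}. The choice
$\theta_0=1$ gives the Brownian tree.

A set $\cG\subset\mathbb N$ has \emph{density one} if $|\cG\cap[1,X]|\sim X$. It has
\emph{logarithmic density one} if $\sum_{N\in\cG,\,N\le X}1/N\sim\log X$. Our
offspring distributions will have mean $m\in(0,1]$ and satisfy
\begin{equation}\label{tail}
 \P(\xi>x)\sim F(x):=\frac1{x\log^2x},
\end{equation}
so they belong to the Cauchy domain of attraction. Put $\ell_N=\log N$ if $m=1$
and $\ell_N=1/(1-m)$ if $m<1$. For superexponential weights put $\ell_N=1$. In
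all cases let
\[
 a_N=\ell_N(\log\log N)^{1/50}.
\]
The exponent $1/50$ has no special significance.

\begin{theorem}\label{th1}
Let $\Pi$ be any probability measure on $[0,\infty)\times\Theta$ and let
$0<m\le1$. There are an offspring distribution with mean $m$ satisfying
\eqref{tail}, and a set $\cG$ of density one, such that \eqref{conv} holds as
$N\to\infty$ in $\cG$.
\end{theorem}

\begin{theorem}\label{th2}
For every $\Pi$ there are positive weights with $w_{d+1}/w_d\to\infty$, and a set
$\cG$ of logarithmic density one, such that \eqref{conv} holds as $N\to\infty$ in
$\cG$.
\end{theorem}

By \cite[Theorem 2.3]{JJS}, the trees in Theorem \ref{th2} all converge locally to
the infinite star. The next theorem shows that our list of limits is complete.
It is a short consequence of \cite{BR}.

\begin{theorem}\label{th3}
Let the weights be arbitrary and let $a'_N\to\infty$. Suppose that along some
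sequence of sizes, for every $n$, the distances between $n$ independent uniform
vertices of $T_N$, divided by $a'_N$, converge jointly in law. Then the limit is
given by $\cT_\Pi$ for some $\Pi$.
\end{theorem}

In particular the stable trees are of the form $\cT_\Pi$. So each stable tree,
and the Brownian tree, is the limit for almost all $N$ of a critical
Galton--Watson tree in the Cauchy domain.

If the probabilities $\P(\xi=d)$ in \eqref{tail} are themselves regularly varying,
then $T_N$ has a single condensate of degree about $N/\ell_N$ \cite{KR,KV}. In
general this mass can be shared out in any way. Let $\nabla$ be the set of
sequences $p_1\ge p_2\ge\dots\ge0$ with $\sum p_i\le1$, with the product topology.

\begin{theorem}\label{th4}
Let $p$ be any random element of $\nabla$. Theorems \ref{th1} and \ref{th2} remain
true with \eqref{conv} replaced by
\[
 \frac{\ell_N}{N}(\Delta_1,\Delta_2,\dots)\dto(p_1,p_2,\dots).
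\]
\end{theorem}

\begin{remark}\label{Runiv}
In each of the classes of weights in Theorems \ref{th1} and \ref{th2} there is
also one weight sequence for which \emph{every} $\cT_\Pi$ is a subsequential limit
of $a_N^{-1}T_N$. This is the analogue of Doeblin's theorem. It is proved at the
end of Section 3.
\end{remark}

\begin{remark}
We make no claim of Gromov--Hausdorff convergence, and many of the trees
$\cT_\Pi$ are not compact. For superexponential weights our proof gives only
logarithmic density.
\end{remark}

\section{Proofs of theorems}

We first construct a family of sets of integers and prove three lemmas about it.
Proposition \ref{main} turns this family into weights for which the degrees of
$T_N$ are prescribed. The theorems are then deduced from it.

For integers $s\ge0$ define
\begin{gather*}
 g_s=(\log(s+3))^{1/10},\qquad M_s=\lfloor g_s/4\rfloor,\qquad
 h_s=\lceil100g_s\rceil,\\
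 L_s=h_s^4,\qquad b_s=L_s^2,\qquad B_s=b_0b_1\cdots b_{s-1}.
\end{gather*}
We omit the subscript $s$ from $g,M,h,L,b$. All estimates are for $s\to\infty$.
Every integer $x\ge0$ has a unique expansion $x=\sum_t x_tB_t$ with
$0\le x_t<b_t$, and we call $x_t$ its digit at position $t$.

Note that $\log B_s\sim s\log b$. If $|r-s|\le10L$, then $g_r=g+o(1)$ and
$|h_r-h|\le1$. We write $X\approx X'$ if $\log(X/X')=O(g^5)$. Thus
$\log B_s\approx s$, and $B_r\approx B_s$ for $|r-s|\le10L$. Since
$g^{10}\sim\log s$,
\begin{equation}\label{prod}
 \text{a product of $O(g)$ factors, each $\approx1$, is $s^{o(1)}$.}
\end{equation}

Fix a large $s_0$. A \emph{program} specifies, for each $s\ge s_0$, a list of
between $1$ and $g$ vectors $y=(y_0,\dots,y_M)$, repetitions allowed, with
\begin{equation}\label{adm}
 y_i\ge g^{-2},\qquad \sum_{i=0}^My_i=1.
\end{equation}
These will be the relative sizes of the large degrees. There is no relation
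between the lists for different $s$.

A \emph{block} of level $s$ is a set of the form
\[
 A=\Bigl\{aB_s+\sum_{t\in J}x_tB_t+u:\ 0\le x_t<b_t,\ 0\le u<B_{s-4L}\Bigr\},
\]
with \emph{offset} $1\le a<b_sb_{s+1}$ and \emph{digit set}
$J\subset[s-4L,s-1]$. It lies in $[aB_s,(a+1)B_s)\subset[B_s,B_{s+2})$ and has at
least $B_{s-4L}$ elements.

The \emph{windows} of level $s$ are the intervals $I_{s,k}=[kB_s,(k+1)B_s)$ with
$b_s\le k<b_sb_{s+1}$. They partition $[B_{s+1},B_{s+2})$. To each window $I_{s,k}$
with $s\ge s_0$ we attach the following blocks of level $s$.
\begin{itemize}
\item One \emph{filler}, with offset $k$ and empty digit set.
\item For each entry $y$ of the list of level $s$, a \emph{team} $A_0,\dots,A_M$.
The offsets are $a_i=\lfloor y_ik\rfloor$ for $i\ge1$ and
$a_0=k-\sum_{i\ge1}a_i$. The digit sets $J_1,\dots,J_M$ are disjoint $h$-element
subsets of $[s-L,s-1]$, called \emph{keys}. The \emph{leader} $A_0$ gets all the
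remaining positions, $J_0=[s-4L,s-1]\setminus\bigcup_{i\ge1}J_i$.
\end{itemize}
From now on a block means one of these. Blocks with different roles are regarded
as different, even if they overlap as sets. There are at most $b^3$ blocks of
level $s$.

The \emph{cost} $\gamma(A)$ of a leader of level $s$ is $g-M\ge3g/4$. Every other
block has cost $1$. So a team of level $s$ has total cost $g$.

\begin{lemma}\label{keys}
If $s_0$ is large, the keys can be chosen so that any two of them have fewer than
$20$ positions in common.
\end{lemma}

\begin{proof}
Choose the keys one at a time, in increasing order of level. When a key of level
$s$ is chosen, the earlier keys that can meet it have levels in $[s-L,s]$. There
are at most $(L+1)b_sb_{s+1}gM\le L^6$ of them, each of size at most $h$. At least
$L/2$ positions of $[s-L,s-1]$ have not been used by the current team. A uniform
$h$-element subset of these meets a given earlier key in $20$ or more positions
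with probability at most
\[
 \binom h{20}\Bigl(\frac{2h}{L}\Bigr)^{20}\le2^{20}L^{-10}.
\]
Since $2^{20}L^{-4}<1$, a suitable choice exists.
\end{proof}

We fix such keys. Let $x\in I_{s,k}$. We call $x$ \emph{regular} if
\[
 h\le x_t\le b_t-h\qquad\text{for all }t\in[s-3L,s-1].
\]
This condition has period $B_s$, and it fails for a fraction $O(hL/b)=o(1)$ of
each period. Put
\[
 \omega=B_{s-3L},\qquad z=B_{s-5L+1}.
\]
Then $\omega/z\ge e^L$, and all elements of blocks of level less than $s-5L$ are
smaller than $z$.

Suppose that $x$ is regular and $|x'-x|\le\omega$. For $t\ge s-3L$ the integers
$\lfloor x'/B_t\rfloor$ and $\lfloor x/B_t\rfloor$ differ by at most $1$. Hence
\begin{equation}\label{near}
 \begin{gathered}
 x'_t\ge h-1\quad\text{for all }t\in[s-3L,s-1],\\
 [x'-B_{s-1},\,x'+B_{s-1}]\subset I_{s,k}.
 \end{gathered}
\end{equation}

\begin{lemma}\label{team}
Let $A_0,\dots,A_M$ be the team of the window $I_{s,k}$ and the vector $y$. Let
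$U_i$ be independent and uniform on $A_i$, and let $s$ be large.
\begin{enumerate}
\item The sum $\sum U_i$ lies in $[kB_s,(k+1)B_s+MB_{s-4L})$.
\item If $x\in I_{s,k}$ is regular and $|x'-x|\le\omega$, then
$\P(\sum U_i=x')=1/B_s$.
\item For every $x\in I_{s,k}$ we have $\|(U_i/x)_{i}-y\|_2=O(g^{-6})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $J_0,\dots,J_M$ partition $[s-4L,s-1]$. So the free digits of all the
$U_i$, together with the term $u$ of $U_0$, add up to a uniform variable $V$ on
$[0,B_s)$. Thus $\sum U_i=kB_s+V+V'$, where $V'$ is independent of $V$ and
$0\le V'<MB_{s-4L}$. This gives (1). It also gives (2), by \eqref{near} and
$MB_{s-4L}<B_{s-1}$. For (3), note that $|U_i-y_ix|\le(M+2)B_s$, that
$x\ge bB_s$, and that $b\ge g^8$.
\end{proof}

The next lemma is the main step. It says that a regular number can be reached
cheaply only by the teams that were made for it.

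\begin{lemma}\label{rigid}
Let $s$ be large and let $x\in I_{s,k}$ be regular. Consider a list of blocks,
repetitions allowed, of levels at least $s-5L$ and total cost at most
$g+\frac12$. Suppose that one can pick an element from each so that the sum $x'$
satisfies $|x'-x|\le\omega$. Then the list is exactly one of the teams of
$I_{s,k}$.
\end{lemma}

\begin{proof}
By \eqref{near} we have $x'<B_{s+2}$, so all levels are at most $s+1$. The list
has $n\le g+\frac12$ members. It contains at most one leader, since two leaders
cost at least $\frac32g-o(1)$.

Let $Z=[s-3L,s-1]$. Say that a block of level $r$ with digit set $J$
\emph{touches} the positions in $J\cup\{r,r+1\}$. For our levels
$r-4L_r<s-3L$. Hence the elements of a block have digit $0$ at each position of
$Z$ that the block does not touch. Suppose that no block of the list touches some
$t\in Z$. Then each summand has residue less than $B_t$ modulo $B_{t+1}$, so
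$x'_t<n<h-1$. This contradicts \eqref{near}. Therefore every position of $Z$ is
touched.

The blocks that are not leaders together touch at most $n(h+3)<L$ positions. So
some position of $[s-L,s-1]$ is touched by a leader. Its level $r$ satisfies
$s-L-1\le r\le s+1$. Let $A_0,\dots,A_{M_r}$ be its team, and let $J_i$ be one of
the keys of this team. Then $J_i\subset[s-3L,s]$, so at least $h-2$ positions of
$J_i$ lie in $Z$. The leader touches none of them. By Lemma \ref{keys}, a block
that is neither a leader nor $A_i$ touches at most $21$ of them. Since
$21n<h-2$, the block $A_i$ is in the list.

Thus the list contains the whole team. The team costs $g_r=g+o(1)$, so there is
no room for another block. By Lemma \ref{team}(1), $x'$ is within distance
$B_{s-1}$ of a point of the window of this team. By \eqref{near} that point lies
in $I_{s,k}$. The windows are disjoint, so the team belongs to $I_{s,k}$.
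\end{proof}

We write $y^\downarrow$ for the decreasing rearrangement of $y$, followed by zeros.

\begin{proposition}\label{main}
Let a program be given.
\begin{enumerate}
\item[(i)] For each $m\in(0,1]$ there are an offspring distribution with mean $m$
satisfying \eqref{tail}, and a set $\cG$ of density one, with the property below.
\item[(ii)] There are positive weights with $w_{d+1}/w_d\to\infty$, and a set $\cG$
of logarithmic density one, with the property below.
\end{enumerate}
There are a nondecreasing function $s=s(N)$ with $\log B_s\sim\log N$, and numbers
$x_N\sim N/\ell_N$, such that $T_N$ can be coupled with a uniformly chosen entry
$y$ of the list of level $s$ so that
\begin{equation}\label{l2}
 \P\bigl(\|\Delta/x_N-y^\downarrow\|_2\le g^{-5}\bigr)\to1
 \qquad\text{as }N\to\infty\text{ in }\cG.
\end{equation}
\end{proposition}

We use the standard consequence of the cycle lemma that the outdegrees of $T_N$,
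as a multiset, are distributed as those of a sequence $(d_1,\dots,d_N)$ with sum
$N-1$ chosen with probability proportional to $\prod w_{d_i}$; see \cite{J}.

\begin{proof}[Proof of Proposition \ref{main}(i)]
\emph{Step 1: the offspring distribution.}
Put $\eps_s=s^{-1}$ if $m=1$ and $\eps_s=s^{-2}$ if $m<1$. Give the filler of
$I_{s,k}$ the mass $\pi(A)=F(kB_s)-F((k+1)B_s)$. Give a team block $A$ of level
$s$ the mass
\[
 \pi(A)=b^{-10}s^{-2}\eps_s^{\gamma(A)-1}/B_s .
\]
Then every block of level $s$ satisfies
\begin{equation}\label{mass}
 \pi(A)\approx s^{-2}\eps_s^{\gamma(A)-1}/B_s .
\end{equation}
We generate $\xi$ together with a label. With probability $\pi(A)$ the label is
$A$, and $\xi$ is then uniform on $A$. With the remaining probability there is no
label and $\xi\in\{0,2\}$.

Let $x\in I_{s,k}$. The contribution of the fillers to $\P(\xi>x)$ lies between
$F((k+1)B_s)$ and $F(kB_s)$, and both are asymptotic to $F(x)$. Team blocks
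contribute only if their level is at least $s$. Their total mass is then
$O(b^{-7}s^{-2}/B_s)=o(F(x))$. So \eqref{tail} holds. As $F$ is integrable at
infinity, we may increase $s_0$ so that the blocks have total mass less than $1/2$
and contribute less than $m$ to the mean. We then choose the masses at $2$ and $0$
so that $\xi$ has a probability distribution with mean $m$. Both are positive.

\smallskip
\emph{Step 2: the set of sizes.}
Given $s$, call $\xi$ \emph{large} if it has a label of level at least $s-5L$, and
\emph{small} otherwise. Small values are less than $z$, and large values are at
least $B_{s-5L}$. Put
\[
 \delta_s=1-\E[\xi;\text{ small}]=1-m+\E[\xi;\text{ large}]\in(0,1].
\]
By \eqref{tail} we have $\E[\xi;\xi\ge x]\sim1/\log x$. Hence
$\delta_s\sim1/\log B_s$ if $m=1$, and $\delta_s\to1-m$ if $m<1$.

Let $N_s=\lceil B_{s+1}/\delta_s\rceil$, so that $N_{s+1}/N_s\to\infty$. For
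$N_s\le N<N_{s+1}$ put $s(N)=s$ and $x_N=\lfloor N\delta_s\rfloor\ge B_{s+1}$. Then
$\log B_s\sim\log N$ and $x_N\sim N/\ell_N$. Let $\cG$ be the set of $N$ for which
$x_N<B_{s+2}$ and $x_N$ is regular.

Since $\delta_{s+1}\sim\delta_s$, the first condition fails only when
$N\ge(1-o(1))N_{s+1}$. On $[N_s,N_{s+1})$ the function $N\mapsto x_N$ takes each
value at most $2/\delta_s$ times. For $N_s\le X<N_{s+1}$ there are $o(X\delta_s)$
irregular integers in $[B_{s+1},B_{s+2})$ that are at most $X\delta_s$. So $o(X)$
integers of $[N_s,X]$ lie outside $\cG$. Summing over levels shows that $\cG$ has
density one.

For the rest of the proof let $N\in\cG$, $x_N\in I_{s,k}$ and $\eps=\eps_s$. We have
$N\approx s^2\eps B_s$. By \eqref{mass} and \eqref{tail},
\begin{equation}\label{int}
 \begin{gathered}
 N\pi(A)\approx\eps^{\gamma(A)}
 \quad\text{if the level of $A$ is in }[s-5L,s+1],\\
 N\,\P(\xi\text{ is large})\to0 .
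 \end{gathered}
\end{equation}
Let $\xi_1,\dots,\xi_N$ be independent labelled copies of $\xi$, with sum $S$. We
study them on the event $S=N-1$.

\smallskip
\emph{Step 3: the small variables.}
Let $Y$ be the sum of the small $\xi_i$ and $W$ the sum of their squares. Then
$\E Y=N(1-\delta_s)$. Define
\[
 \cC=\{|Y-\E Y|\le\omega/2,\ W\le\omega^2\}.
\]
We claim that
\begin{equation}\label{calm}
 \P(\cC^c,\ S=N-1)\le2s^{-3g}/B_s .
\end{equation}

By \eqref{tail}, $\E W=O(Nz/\log^2z)$. Since $z\approx\omega\approx B_s$, this gives
$\operatorname{Var}Y\le\E W\le s^{-1/2}\omega^2$. The terms of $Y$ are at most $z$
and those of $W$ at most $z^2$. Also $\omega/z\ge e^L$ and $e^L=s^{o(1)}$.
Bernstein's inequality therefore gives, with an absolute constant $c_0>0$,
\[
 \beta:=\P\bigl(|Y-\E Y|>\omega/4\text{ or }W>\omega^2/2\bigr)
 \le3\exp(-c_0e^L)\le s^{-4g}.
\]
For a set $K$ of at most $g+1$ indices, let $Y_K$ and $W_K$ be the sums with the
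indices in $K$ omitted. Put
$\cC_K=\{|Y_K-\E Y|\le3\omega/8,\ W_K\le\omega^2/2\}$. Since $(g+1)z\le\omega/8$,
\begin{equation}\label{CK}
 \cC_K\subset\cC,\qquad \P(\cC_K)\ge1-\beta .
\end{equation}

To get a local estimate, let $d_*=B_s/s^5$. We have $N\P(\xi\ge d_*)\ge s^2$, so
\[
 \P\bigl(\max_i\xi_i<d_*\bigr)\le e^{-s^2}\le s^{-3g}/B_s .
\]
An integer $d\in[d_*,N]$ lies only in blocks whose level $r$ satisfies
$B_r\le d<B_{r+2}$. There are at most two such levels, and $r\le2s$. Each such level
has at most $b_r^3$ blocks, each of mass at most $1/B_r$ and with at least
$B_{r-4L_r}$ elements. Hence $\P(\xi=d)\le s/d^2$. As $N\le s^2B_s$, we obtain
$N\P(\xi=d)\le s^{13}/B_s$. Conditioning on all variables except $\xi_i$ and using
\eqref{CK} with $K=\{i\}$, we find
\[
 \sum_{i=1}^N\P(\cC^c,\ S=N-1,\ \xi_i\ge d_*)\le\beta s^{13}/B_s .
\]
This proves \eqref{calm}.

\smallskip
\emph{Step 4: the large variables.}
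On $\cC\cap\{S=N-1\}$ the large variables have sum $N-1-Y$, which is within
$\omega$ of $x_N$. In particular their levels are at most $s+1$.

Let $\mathcal H$ be the event that the labels with levels in $[s-5L,s+1]$ have
total cost more than $g+\frac12$. Each cost is at least $1$, so on $\mathcal H$ some
set of at most $g+2$ of these labels already costs more than $g+\frac12$. The
number of blocks with these levels is $\approx1$. A union bound, with \eqref{int}
and \eqref{prod}, gives $\P(\mathcal H)\le s^{o(1)}\eps^{g+1/2}$. The event
$\mathcal H$ is determined by the labels. On $\mathcal H$, given the labels, one of
the variables is uniform on a set of at least $B_{s-10L}\approx B_s$ points.
Therefore
\begin{equation}\label{costly}
 \P(\mathcal H,\ S=N-1)\le s^{o(1)}\eps^{g+1/2}/B_s .
\end{equation}

By Lemma \ref{rigid}, on $\cC\cap\mathcal H^c\cap\{S=N-1\}$ the large labels form
exactly one team of $I_{s,k}$. For such a team $\tau=(A_0,\dots,A_M)$, let
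$\mathcal E_\tau$ be the event that $\cC$ holds, $S=N-1$, and the large labels are
exactly $\tau$. Choose the indices of the team and condition on the other
variables. Lemma \ref{team}(2) gives
\[
 \P(\mathcal E_\tau)=N(N-1)\cdots(N-M)\prod_{i=0}^M\pi(A_i)\cdot\frac q{B_s}.
\]
Here $q$ is the probability that $N-M-1$ copies of $\xi$ are all small and that
their sum and sum of squares satisfy the inequalities defining $\cC$. By
\eqref{CK} and \eqref{int}, $q\to1$. Thus $\P(\mathcal E_\tau)$ is the same for all
teams of $I_{s,k}$, and by \eqref{int} and \eqref{prod} it equals
$s^{o(1)}\eps^g/B_s$.

Since $s^{-2}\le\eps\le s^{-1}$, the bounds \eqref{calm} and \eqref{costly} are
$o(\P(\mathcal E_\tau))$. So, given $S=N-1$, one of the disjoint events
$\mathcal E_\tau$ occurs with probability tending to $1$, and the team is then
uniform. Let $y$ be the vector of this team; if no $\mathcal E_\tau$ occurs, choose
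$y$ uniformly. On $\mathcal E_\tau$ the large variables are described by Lemma
\ref{team}(3). The small ones have Euclidean norm at most $\omega\le x_N/b$.
Decreasing rearrangement does not increase Euclidean distances, so \eqref{l2}
follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}(ii)]
Put $x_N=N-1$ and define $s(N)$ by $B_{s+1}\le x_N<B_{s+2}$. Let $n_j=2^{2^j}$. Let
$\cG$ be the set of $N$ such that $x_N$ is regular and
$n_j\log n_j\le x_N<n_{j+1}$ for some $j$. The regular integers have density one.
The sum of $1/x$ over the intervals $[n_i,n_i\log n_i)$ with $i\le j$ is
$O(j^2)=o(\log n_j)$. So $\cG$ has logarithmic density one.

Put $w_0=w_1=1$ and, for $n_j\le d<n_{j+1}$,
\[
 w_d=e^{\lambda_jd}\,v_j(d),\qquad
 v_j(d)=\eta_j^{\,n_{j+1}}+\sum_{A\ni d}\frac{\eta_j^{\gamma(A)}}{|A|}.
\]
We choose the positive numbers $\eta_j$ and $\lambda_j$ by induction. For small $j$
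they are arbitrary.

Let $j$ be large, and consider one of the finitely many $N\in\cG$ with
$n_j\le x_N<n_{j+1}$. Say $x_N\in I_{s,k}$. Only degrees below $n_{j+1}$ occur in
$T_N$, and multiplying each $w_d$ by $e^{-\lambda_jd}$ does not change its law. So
as $\lambda_j\to\infty$, with $\eta_j$ and the earlier weights fixed, this law tends
to the one with weight $1$ at $0$, weight $0$ on $[1,n_j)$, and weight $v_j(d)$ on
$[n_j,n_{j+1})$.

For these limiting weights, expand $\prod_iv_j(d_i)$ over the nonzero $d_i$. This
gives finitely many labelled configurations. Each has weight equal to a positive
constant times $\eta_j$ raised to its total cost, where the first term of $v_j$ is
given cost $n_{j+1}$. Consider a configuration of cost at most $g+\frac12$. It uses
only blocks, and at most $g+1$ of them. Those of level less than $s-5L$ contribute
at most $(g+1)z\le\omega$ to the sum $x_N$. By Lemma \ref{rigid} the others form a
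team of $I_{s,k}$. This team costs $g$, so there is no other block.

Conversely, all teams of $I_{s,k}$ are available. Indeed
$b_sb_{s+1}=O((\log\log n_{j+1})^2)$, so their elements are at least
$B_s>x_N/\log n_j\ge n_j$. By Lemma \ref{team}(2) each team contributes the same
total weight, namely $N(N-1)\cdots(N-M)\,\eta_j^g/B_s$. Hence, as $\eta_j\to0$, the
nonzero degrees are with probability tending to $1$ those of a uniformly chosen
team, and Lemma \ref{team}(3) applies to them.

We can therefore choose first $\eta_j$ small and then $\lambda_j$ large so that the
probability in \eqref{l2} is at least $1-1/j$ for all these $N$. Increasing
$\lambda_j$ further, we also get $w_d/w_{d-1}\ge j$ for $n_j\le d<n_{j+1}$.
\end{proof}

To pass from degrees to distances we use the following result of Blanc-Renaudie;
see also \cite{BHT}.

\begin{proposition}[\cite{BR}]\label{BR}
Let $t_N$ be a uniform plane tree with prescribed outdegrees
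$d_1\ge\dots\ge d_N$, and put $\sigma^2=\sum d_i(d_i-1)$. Suppose that along a
sequence of sizes $d_1/N\to0$, the number of leaves tends to infinity, and
$d_i/\sigma\to\theta_i$ for every $i\ge1$. Then $(\sigma/N)t_N$ converges to
$\cT_\theta$ in the sense of \eqref{conv}.
\end{proposition}

This is \cite[Theorem 1.1]{BR} when $\theta_0>0$ or $\sum\theta_i=\infty$. For general
$\theta$ it follows from the convergence of the first branches in
\cite[Section 2.2]{BR}, together with the coupling in \cite[Section 3.1]{BR} that
replaces leaves by random vertices. The trees in \cite{BR} are labelled, and
ordering children at random and forgetting the labels gives $t_N$. Given its
degrees, $T_N$ is such a uniform tree. From now on
$\sigma^2=\sum\Delta_i(\Delta_i-1)$.

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Put $\Lambda=g^{1/5}$. For a vector $y$ of level $s$ define
\[
 \phi_s(y)=\Bigl(\frac1{\Lambda\|y\|_2},\ \frac{y^\downarrow}{\|y\|_2}\Bigr)
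 \in(0,\infty)\times\Theta .
\]
We first find a program for which $\phi_s(y)$, with $y$ uniform in the list of level
$s$, converges in law to $\Pi$, and for which the largest entry in the list tends
to $0$.

Call $(c,\theta)$ \emph{finite} if $c>0$, $\sum_{i\ge1}\theta_i^2=1$, and only finitely
many $\theta_i$ are nonzero. Finite points are dense in $[0,\infty)\times\Theta$:
truncate $\theta$ and add many small equal terms. So the set $\mathcal D$ of uniform
distributions on finite lists of finite points is weakly dense in the set of all
$\Pi$.

Let $(c,\theta)$ be finite, with $n$ nonzero terms. Let $y$ have the $n$ entries
$\theta_i/(c\Lambda)$, and let its other $M+1-n$ entries be equal and bring the sum to
$1$. For large $s$ this vector satisfies \eqref{adm}. The sum of squares of the
equal entries is $O(1/g)=o(\Lambda^{-2})$. Hence $\phi_s(y)\to(c,\theta)$ and
$\max_iy_i\to0$.

Take $\Pi_1,\Pi_2,\dots\in\mathcal D$ converging to $\Pi$, and fix a metric for weak
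convergence. There are $s_1<s_2<\cdots$ such that, for $s\ge s_i$, the list made in
this way from $\Pi_i$ is allowed in a program, has all entries at most $1/i$, and
gives $\phi_s(y)$ a law within $1/i$ of $\Pi_i$. Use this list for
$s_i\le s<s_{i+1}$, and arbitrary lists at earlier levels. This is the required
program.

Apply Proposition \ref{main} and let $N\to\infty$ in $\cG$. Since
$\|y\|_2\ge g^{-1/2}$ and $N=o(x_N^2/g)$, \eqref{l2} gives, in probability,
\[
 \frac{\sigma}{x_N\|y\|_2}\to1,\qquad
 \sup_i\Bigl|\frac{\Delta_i}{\sigma}-\frac{y_i^\downarrow}{\|y\|_2}\Bigr|\to0,\qquad
 \frac{\Delta_1}{N}\to0,\qquad \Delta_1\to\infty .
\]
The number of leaves is at least $\Delta_1$. Moreover $\log s\sim\log\log N$, so
$a_N\sim\Lambda N/x_N$. It follows that
\[
 \Bigl(\frac{N}{\sigma a_N},\ \Bigl(\frac{\Delta_i}{\sigma}\Bigr)_{i\ge1}\Bigr)
 \dto(c,\theta)\quad\text{with law }\Pi .
\]
By Skorokhod's representation theorem we may assume that all these limits for the
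degree sequences hold almost surely. Proposition \ref{BR}, applied conditionally on
the degrees, then gives \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
For all weights the proportion of leaves in $T_N$ converges in probability to a
positive constant \cite[Theorem 7.11]{J}. In particular $\sigma\to\infty$ in
probability. Put $\theta_i^N=\sqrt{\Delta_i(\Delta_i-1)}/\sigma$. The triple
$(N/\sigma,\ N/(\sigma a_N'),\ \theta^N)$ takes values in the compact space
$[0,\infty]^2\times\Theta$. Passing to a subsequence and using Skorokhod's theorem,
we may assume that it converges almost surely to some $(R,c,\theta)$, and that the
number of leaves tends to infinity almost surely. Then also
$\Delta_i/\sigma\to\theta_i$. We condition on the degrees.

If $R=\infty$, then $\Delta_1/N\le(\sigma+1)/N\to0$ and Proposition \ref{BR} applies.
When $c<\infty$, the rescaled distances converge to those of $c\cT_\theta$. When
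$c=\infty$, the rescaled distance between two uniform vertices tends to infinity,
because $C_1$ and $C_2$ are at positive distance in $\cT_\theta$. By tightness this
last case has probability zero.

If $R<\infty$, then $c=0$. Also $\liminf\Delta_1/N>0$, since $\sigma^2\le\Delta_1N$. In
the Foata--Fuchs coding \cite[Section 3.1]{BR}, the depth of a given vertex is at
most the time of the first repetition in a uniformly random word in which each
vertex $v$ occurs $d(v)$ times. One letter fills a positive fraction of this word,
so this time is tight. Hence the rescaled distances tend to $0$, which are the
distances in $c\cT_\theta$.

The limit is therefore $\cT_\Pi$, where $\Pi$ is the law of $(c,\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
The sequences with sum $1$ and finitely many nonzero terms are dense in $\nabla$.
Let $p'$ be such a sequence, with $n$ nonzero terms. Let $y$ have $M+1-n$ entries
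equal to $g^{-2}$, and let the other entries be $(1-(M+1-n)g^{-2})p'_i$ for $i\le n$.
For large $s$ this vector satisfies \eqref{adm}, and $y^\downarrow\to p'$. The
diagonal argument in the proof of Theorems \ref{th1} and \ref{th2} now gives a
program for which $y^\downarrow\dto p$. The result follows from \eqref{l2} and
$x_N\sim N/\ell_N$.
\end{proof}

Finally we prove Remark \ref{Runiv}. Take a sequence $\Pi_1,\Pi_2,\dots$ in
$\mathcal D$ that has every $\Pi$ as a subsequential limit, and choose $s_i$ as in the
proof of Theorems \ref{th1} and \ref{th2}. On the levels $2^n\le s<2^{n+1}$ use the
lists made from $\Pi_{i(n)}$, where $s_{i(n)}\le2^n$ and $i(n)$ takes every value
infinitely often. The sizes $N$ with $2^n\le s(N)<2^{n+1}$ form an interval of the
form $[X,X^{2+o(1)}]$. For large $n$ it meets $\cG$, since $\cG$ has logarithmic
density one. Given $\Pi$, choose $n_1<n_2<\cdots$ with $i(n_l)\to\infty$ and
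$\Pi_{i(n_l)}\to\Pi$, and pick a size in $\cG$ from each corresponding interval. The
proof of Theorems \ref{th1} and \ref{th2} gives \eqref{conv} along these sizes.

\end{document}
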